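\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

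\noindent{\Large\bf Curvature forms on partial flag manifolds\\ and zonotopal algebras}

\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
The Chern forms of the homogeneous line bundles on $G/B$ generate an external zonotopal algebra. In 1997, Shapiro and Shapiro asked for a presentation of the corresponding algebra on a partial flag manifold. We find a presentation and the Hilbert series when the derived Levi subalgebra is $\fsl(V)$ or $\fsp(V)$ and its nontrivial constituents in the tangent space are copies of $V$ and $V^*$. This includes the manifolds of flags, and of symplectically isotropic flags, of dimensions $1,2,\ldots,k$. The proof rests on a Chevalley restriction theorem for the span of the minors of the isotropy representation. Our relations hold on every $G/P$, and in type $A$ we prove that they are complete if and only if at most one step of the flag has dimension greater than one.
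\end{quote}}

\section{Introduction}
A flag manifold carries natural Hermitian vector bundles, and their Chern forms generate a finite dimensional commutative algebra that surjects onto the cohomology ring. The kernel is usually nonzero, since a polynomial in these forms can be exact without vanishing. Answering a question of Arnold \cite{Ar}, Shapiro and Shapiro \cite{SS} found the relations for complete flags in $\C^n$. Postnikov, Shapiro, and Shapiro \cite{PSS} then treated $G/B$ for all $G$, and attached a similar algebra to any configuration of vectors. These are now called external zonotopal algebras \cite{AP,HR}.

Shapiro and Shapiro asked for a presentation of the analogous algebra on $SL_n/P$, and for its structure as a representation of the symmetric group \cite[Section 3, Problems 1 and 2]{SS}. They observed that for a Grassmannian one simply recovers the cohomology ring. As far as we know, no presentation has been found outside of complete flag manifolds and symmetric spaces. The new difficulty is that the curvature takes values in a nonabelian Lie algebra, so the Chern forms are no longer built from a configuration of vectors.

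We give a presentation and the Hilbert series for a class of parabolic subgroups that has members in every Lie type (Theorem \ref{presentation} and Corollary \ref{hilbert}). This solves the two problems of Shapiro and Shapiro for flags of dimensions $1,2,\ldots,k$ in $\C^n$, for all $k$ and $n$ (Corollary \ref{flags}). We do not solve them for every $P$. For the remaining flag manifolds of type $A$, we bound the dimension of the algebra and prove that further relations are always needed (Theorem \ref{sharp}).

\subsection{Background}
Let $E$ index a finite list of linear forms $\chi_e$ that span the dual of a complex vector space $U$, and put $\chi_T:=\prod_{e\in T}\chi_e$ for $T\subset E$. The {\bf external} and {\bf central zonotopal spaces} are
$$\cP_+(E):=\operatorname{span}\{\chi_{E\setminus C}\mid C\subset E\},\qquad
\cP(E):=\operatorname{span}\{\chi_{E\setminus C}\mid \operatorname{rk}C=\operatorname{rk}E\}.$$
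For $\alpha\in U$, let $m_E(\alpha)$ be the number of $e\in E$ with $\chi_e(\alpha)\neq0$. For a polynomial $F$ on $U$, let $\deg_\alpha F$ be the degree of $F(z+t\alpha)$ in $t$, with $z$ generic.

We will use the following known facts. For the first two, see \cite{PSS,AP,HR}; for the third, see \cite{OT,Be}.

\begin{theorem}\label{known}
\begin{enumerate}
\item A polynomial $F$ lies in $\cP_+(E)$ if and only if $\deg_\alpha F\leq m_E(\alpha)$ for all $\alpha$. It suffices to check this when $\alpha$ spans a line that is an intersection of hyperplanes $\ker\chi_e$. The dimension of $\cP_+(E)$ is the number of independent subsets of $E$.
\item A polynomial $F$ lies in $\cP(E)$ if and only if $\deg_\alpha F<m_E(\alpha)$ for all $\alpha\neq0$.
\item We have $\cP_+(E)=\bigoplus_{X}\chi_{E\setminus X}\,\cP(X)$, where $X$ ranges over the flats of $E$.
\end{enumerate}
\end{theorem}

Let $G$ be a simple complex algebraic group and $P$ a proper parabolic subgroup, with Levi factor $L$. Write $\fg=\fn^-\oplus\fl\oplus\fn$, where $\fn$ is the nilradical of the Lie algebra of $P$. Fix a Cartan subalgebra $\ft\subset\fl$, and let $W$ be the Weyl group of $L$ (not of $G$). From now on, $E$ denotes the set of roots of $\fn$, and $\Phi^+\supset E$ a set of positive roots of $\fg$. We abbreviate $m_{\Phi^+}(\alpha)$ to $m(\alpha)$. We identify $\fl$ and $\ft$ with their duals using the Killing form of $\fg$, and $\C[\fl]^L$ with $\C[\ft]^W$ by restriction.

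Choose a maximal compact subgroup $K\subset G$ such that $K\cap P$ is a compact form of $L$. The principal bundle $K\to K/(K\cap P)=G/P$ has a canonical invariant connection, whose curvature $\Omega$ is a 2-form with values in $\fl$. The {\bf curvature algebra} is
$$\cA_P:=\{f(\Omega)\mid f\in\C[\fl]^L\}\;\cong\;\C[\ft]^W/I_P,$$
graded by the degree of $f$, where $I_P$ is the kernel of $f\mapsto f(\Omega)$. It is the algebra generated by the Chern forms of the irreducible homogeneous Hermitian vector bundles on $G/P$; see \cite{GS} for their curvature.

Let $\Theta\subset\ft$ be the set of conjugates of the fundamental coweights under the Weyl group of $G$. These vectors span the lines of the Coxeter arrangement, and for a Borel subgroup $B$ the main theorem of \cite{PSS} says that
$$I_B=\big\langle\, \alpha^{m(\alpha)+1}\mid \alpha\in\Theta\,\big\rangle\subset\C[\ft].$$

\subsection{Generators and relations}
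For $\alpha\in\Theta$, let $W_\alpha\subset W$ be its stabilizer, and let $e_\alpha$ be the product of the roots of $\fl$ that are positive on $\alpha$. For $f\in\C[\ft]^{W_\alpha}$, define
$$g_{\alpha,f}:=\sum_{w\in W/W_\alpha}w\left(\frac{f\,\alpha^{m(\alpha)+1}}{e_\alpha}\right)\in\C[\ft]^W.$$
Let $J_P$ be the ideal generated by these polynomials. It is enough to take one $\alpha$ from each $W$-orbit and to let $f$ run through a basis of $\C[\ft]^{W_\alpha}$ over $\C[\ft]^W$, so $J_P$ has a set of $|\Theta|$ explicit generators.

We say that $P$ has {\bf vector type} if $[\fl,\fl]$ is isomorphic to $\fsl(V)$ or $\fsp(V)$ for some $V$, and every nontrivial irreducible $[\fl,\fl]$-submodule of $\fn$ is isomorphic to $V$ or $V^*$. The case $\dim V=1$ is that of a Borel subgroup. Our main result is the following.

\begin{theorem}\label{presentation}
For every $P$, we have $J_P\subset I_P$. If $P$ has vector type, then equality holds, and therefore $\cA_P\cong\C[\ft]^W/J_P$.
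\end{theorem}

\begin{remark}
The following parabolic subgroups have vector type:
\begin{itemize}
\item in $SL_n$, those with at most one diagonal block of size greater than one;
\item in $Sp_{2n}$, the stabilizer of an isotropic flag of dimensions $1,2,\ldots,k$;
\item in any $G$, those for which $[\fl,\fl]$ is a copy of $\fsl_2$ or $\fsl_3$ generated by long roots.
\end{itemize}
In the last case, a root outside of $\fl$ pairs with each coroot of $\fl$ to give $0$ or $\pm1$, so all nontrivial constituents of $\fn$ are minuscule.
\end{remark}

For $Z\in\fl$, let $\ad_\fn Z$ be its action on $\fn$. Let $\cM\subset\C[\fl]$ be the span of the minors of $\ad_\fn Z$ of all sizes, including the constant $1$. When $Z\in\ft$, this operator is diagonal with the roots in $E$ as its entries, so the restriction of $\cM$ to $\ft$ is $\cP_+(E)$. In particular, $\cM^L\subset\cP_+(E)^W$. We will show that $\cM^L$ is dual to $\cA_P$, and deduce Theorem \ref{presentation} from the next statement.

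\begin{theorem}\label{restriction}
If $P$ has vector type, then $\cM^L=\cP_+(E)^W$.
\end{theorem}

\begin{remark}
Taking the graph of $\ad_\fn Z$ embeds $\fl$ in a Grassmannian of subspaces of $\fn\oplus\fn$, and $\cM$ is spanned by the Pl\"ucker coordinates. The closure of $\ft$ is the matroid Schubert variety $Y\subset(\mathbb{P}^1)^E$, and Crowley and Proudfoot \cite{CP} identify $\cP_+(E)$ with $H^0(Y,\mathcal{O}(1,\ldots,1))$. In these terms, Theorem \ref{restriction} says that every $W$-invariant section on $Y$ extends to an $L$-invariant section on the Grassmannian.
\end{remark}

For $C\subset E$, let $R_C\subset\C^C$ be the space of linear relations among the roots in $C$.

\begin{corollary}\label{hilbert}
If $P$ has vector type, then the Hilbert series of $\cA_P$ is
$$\frac1{|W|}\sum_{w\in W}\;\sum_{\substack{C\subset E\\ wC=C}}q^{|E\setminus C|}\det\big(1-qw\mid R_C\big).$$
\end{corollary}

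\subsection{An application to flags in \boldmath{$\C^n$}}
Let $n=k+m$ with $k,m\geq1$, and let $\cA(k,m)$ be the curvature algebra of the manifold of flags $V_1\subset\cdots\subset V_k\subset\C^n$ with $\dim V_j=j$. It is generated by the first Chern forms $x_1,\ldots,x_k$ of the bundles $V_j/V_{j-1}$ and the Chern forms $c_1,\ldots,c_m$ of $\C^n/V_k$. We write $c_i$ as the $i^{\text{th}}$ elementary symmetric polynomial in formal variables $y_1,\ldots,y_m$.

Suppose that we are given $I\subset[k]$ and $0\leq a\leq m$ with $s:=|I|+a>0$, along with a partition $\mu$ having at most $a$ parts, each at most $m-a$. Put
$$g_{I,a,\mu}:=\sum_{\substack{A\subset[m]\\|A|=a}}
\frac{s_\mu(y_i\mid i\in A)\,\Big(\sum_{j\in I}x_j+\sum_{i\in A}y_i\Big)^{s(n-s)+1}}{\prod_{i\in A,\;i'\notin A}(y_i-y_{i'})},$$
where $s_\mu$ is a Schur polynomial. Let $\Gamma_{k,m}$ be the graph obtained from the complete graph on $n$ vertices by deleting all edges among the last $m$ vertices.

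\begin{corollary}\label{flags}
\begin{enumerate}
\item We have $\cA(k,m)\cong\C[x_1,\ldots,x_k,c_1,\ldots,c_m]/\langle g_{I,a,\mu}\rangle$.
\item Let $\fS_k$ act by permuting the $x_j$. Then $\cA(k,m)$ is isomorphic to the permutation representation on the set of $\fS_m$-orbits of outdegree vectors of orientations of $\Gamma_{k,m}$.
\item We have
$$\dim\cA(k,m)=\sum_{\pi}\;\sum_{(m_S)}\;\prod_{S\in\pi}(|S|+m_S)^{|S|-2}\binom{|S|+m_S}{m_S},$$
where $\pi$ ranges over set partitions of $[k]$ and $(m_S)_{S\in\pi}$ over tuples of non-negative integers with sum at most $m$.
\end{enumerate}
\end{corollary}

\begin{remark}
When $m=1$, the first statement is the presentation in \cite{SS}, and the third is the count of forests on $n$ vertices in \cite{PSS}. For general $m$, the subalgebra generated by $x_1,\ldots,x_k$ alone is the algebra denoted $\cA_{k,n}$ in \cite{SS}.
\end{remark}

Our last result shows that, in type $A$, the hypothesis of Theorem \ref{presentation} cannot be weakened.

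\begin{theorem}\label{sharp}
For every $P$, the dimension of $\cA_P$ is at most the number of isomorphism classes of irreducible representations of $L$ that occur in $\bigwedge\fn$. If $G=SL_n$, then $I_P=J_P$ if and only if $P$ has at most one diagonal block of size greater than one, and in that case the bound is attained.
\end{theorem}

\begin{remark}
The bound is also attained for Grassmannians, by the dual Cauchy identity. We do not know whether it is attained for every parabolic subgroup of $SL_n$.
\end{remark}

\section{Inverse systems}
In this section, $P$ is arbitrary. For polynomials $f$ and $F$ on $\fl$, put $(f,F)_\fl:=(f(\partial)F)(0)$, and define $(f,F)_\ft$ in the same way for polynomials on $\ft$. These pairings are invariant and are perfect in each degree. Since $L$ is reductive, $(\;,\;)_\fl$ is also perfect in each degree of $\C[\fl]^L=\C[\ft]^W$. We will compute the orthogonal complements of $I_P$ and $J_P$ in this ring.

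\subsection{Minors}
\begin{lemma}\label{minors}
The ideal $I_P$ is the orthogonal complement of $\cM^L$ with respect to $(\;,\;)_\fl$.
\end{lemma}

\begin{proof}
An invariant form vanishes if and only if it vanishes at the base point, where the complexified tangent space is $\fn\oplus\fn^-$. There, $\Omega(X,X')$ is the projection of $-[X,X']$ to $\fl$. For $Z\in\fl$, we therefore have
$$\langle Z,\Omega(X,X')\rangle=-\langle[Z,X],X'\rangle.$$
The subspaces $\fn$ and $\fn^-$ are isotropic and dual to each other. Thus $\langle Z,\Omega\rangle$ is the element $-\ad_\fn Z$ of $\fn^*\otimes\fn\subset\bigwedge^2(\fn^*\oplus\fn)$. It follows that the coefficients of $\langle Z,\Omega\rangle^d/d!$ are, up to sign, the $d\times d$ minors of $\ad_\fn Z$.

The components of $\Omega$ commute with one another, so for homogeneous $f$ of degree $d$ we have
$$f(\Omega)=\big(f,\;\langle Z,\Omega\rangle^d/d!\big)_\fl.$$
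Hence $f(\Omega)=0$ if and only if $f$ is orthogonal to $\cM$. The space $\cM$ is stable under $L$ by the Cauchy--Binet formula, and an invariant $f$ is automatically orthogonal to its nontrivial isotypic components.
\end{proof}

\subsection{Anti-invariants}
Let $\Delta$ be the product of the positive roots of $\fl$, which are the elements of $\Phi^+\setminus E$. A superscript $\sgn$ will denote the subspace on which $W$ acts by the sign character.

\begin{lemma}\label{divide}
We have $\cP_+(\Phi^+)^{\sgn}=\Delta\cdot\cP_+(E)^W$ and $\cP(\Phi^+)^{\sgn}=\Delta\cdot\cP(E)^W$.
\end{lemma}

\begin{proof}
The anti-invariant polynomials are exactly the products $\Delta F$ with $F$ invariant. Degrees in a given direction add under multiplication, so
$$\deg_\alpha(\Delta F)=m(\alpha)-m_E(\alpha)+\deg_\alpha F.$$
Both statements now follow from Theorem \ref{known}.
\end{proof}

\begin{lemma}\label{J}
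The ideal $J_P$ is the orthogonal complement of $\cP_+(E)^W$ with respect to $(\;,\;)_\fl$.
\end{lemma}

\begin{proof}
Define $\partial_W:\C[\ft]\to\C[\ft]^W$ by $\partial_Wh:=\sum_{w\in W}w(h/\Delta)$. We first check that $J_P=\partial_W(I_B)$. Since $\partial_W(wh)=\pm\partial_Wh$, the space $\partial_W(I_B)$ is spanned by the elements $\partial_W(h\,\alpha^{m(\alpha)+1})$ with $h\in\C[\ft]$ and $\alpha\in\Theta$ dominant for $\fl$. For such an $\alpha$, we have $\Delta=e_\alpha\Delta_\alpha$, where $\Delta_\alpha$ is the product of the positive roots of the reflection group $W_\alpha$. Summing first over $W_\alpha$ gives
$$\partial_W\big(h\,\alpha^{m(\alpha)+1}\big)=g_{\alpha,f},\qquad\text{where}\quad f=\sum_{w\in W_\alpha}w(h/\Delta_\alpha).$$
Every $f\in\C[\ft]^{W_\alpha}$ arises in this way, by taking $h=\Delta_\alpha f/|W_\alpha|$. This proves that $J_P=\partial_W(I_B)$.

The ideal $I_B$ is stable under $W$, and $\partial_W(\Delta f)=|W|f$ for invariant $f$. Therefore
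$$J_P=\{f\in\C[\ft]^W\mid\Delta f\in I_B\}.$$
By Theorem \ref{known}(1), $I_B$ is the orthogonal complement of $\cP_+(\Phi^+)$ with respect to $(\;,\;)_\ft$. Since $\Delta f$ is anti-invariant, Lemma \ref{divide} shows that $f\in J_P$ if and only if $(\Delta f,\Delta F)_\ft=0$ for all $F\in\cP_+(E)^W$.

It remains to compare the two pairings. For $f,F\in\C[\fl]^L$, Harish-Chandra's formula \cite{HC} states that
$$\Delta\cdot\big(f(\partial)F\big)\big|_\ft=(f|_\ft)(\partial)\big(\Delta\cdot F|_\ft\big).$$
Applying $\Delta(\partial)$ and evaluating at the origin, we obtain
$$(\Delta,\Delta)_\ft\,(f,F)_\fl=(\Delta f,\Delta F)_\ft.$$
The constant $(\Delta,\Delta)_\ft$ is positive, because the Killing form is positive definite on the real span of the roots.
\end{proof}

\begin{proposition}\label{reduction}
We have $J_P\subset I_P$, with equality if and only if $\cM^L=\cP_+(E)^W$.
\end{proposition}

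\begin{proof}
Combine Lemmas \ref{minors} and \ref{J} with the inclusion $\cM^L\subset\cP_+(E)^W$.
\end{proof}

\begin{remark}
The operator $\partial_W$ is the Gysin map for $G/B\to G/P$. In type $A$, the inclusion $J_P\subset I_P$ can also be derived from the theorem of Diverio and Fagioli \cite{DF} that Gysin formulas for flag bundles hold at the level of Chern forms. The substance of Theorem \ref{presentation} is the opposite inclusion.
\end{remark}

\section{Restriction to the Cartan subalgebra}
We now assume that $P$ has vector type, and prove Theorems \ref{restriction} and \ref{presentation}.

Let $Y$ denote the component of $Z\in\fl$ in $[\fl,\fl]$, viewed as an operator on $V$. Decompose $\fn$ into irreducible $\fl$-modules. Let $E_0\subset E$ be the set of roots of the 1-dimensional summands; these are $L$-invariant linear functions on $\fl$. Number the other summands $1,\ldots,k$. On the $j^{\text{th}}$ one, $Z$ acts by $Y-z_j$ or by its negative transpose, where $z_j$ is an $L$-invariant linear function of $Z$.

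Let $\cM'$ be the span of all products consisting of one minor of $Y-z_j$ for each $j\in[k]$, and let $\cP'$ be its restriction to $\ft$. A nonzero minor of a block diagonal matrix is a product of minors of the blocks, so
$$\cM^L=\cP_+(E_0)\cdot(\cM')^L\qquad\text{and}\qquad\cP_+(E)^W=\cP_+(E_0)\cdot(\cP')^W.$$
It is therefore enough to prove that $(\cM')^L=(\cP')^W$.

Choose a weight basis $\{v_a\mid a\in R\}$ of $V$, with weights $y_a$. In the linear case, $W$ is the symmetric group on $R$. In the symplectic case, we take a symplectic basis with $R=\{\pm1,\ldots,\pm r\}$, and $W$ is the group of signed permutations.

A {\bf configuration} is a tuple $C=(S_a)_{a\in R}$ of subsets of $[k]$, which we call its {\bf rows}. The space $\cP'$ is spanned by the polynomials
$$u(C):=\prod_{a\in R}\;\prod_{j\notin S_a}(y_a-z_j),$$
and $(\cP')^W$ is spanned by their averages $\bar u(C)$ over $W$.

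\subsection{Determinants and Pfaffians}
We think of a subset $S\subset[k]$ as a path that visits the elements of $S\cup\{k+1\}$ in increasing order. Let $i(S):=\min(S\cup\{k+1\})$ be its starting point. Introduce indeterminates $\kappa_{ij}$ for $1\leq i<j\leq k+1$, and let $\kappa^S$ be the product of the $\kappa_{ij}$ over the steps $i\to j$ of the path. Using further indeterminates $\beta_i$ and $\beta_{ij}=\beta_{ji}$, define the {\bf weight} of a configuration by
$$\wt(C):=\prod_{a\in R}\kappa^{S_a}\cdot
\begin{cases}
\prod_{a\in R}\beta_{i(S_a)}&\text{in the linear case,}\\[2pt]
\prod_{a=1}^r\beta_{i(S_a),\,i(S_{-a})}&\text{in the symplectic case.}
\end{cases}$$
This monomial is unchanged by the action of $W$. For $1\leq i\leq k+1$, put
$$D_i(y):=\sum_{i(S)=i}\kappa^S\prod_{j\notin S}(y-z_j).$$
Then $D_{k+1}(y)=\prod_j(y-z_j)$, and removing the first step of a path gives
\begin{equation}\label{recursion}
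(y-z_i)D_i(y)=\sum_{j>i}\kappa_{ij}D_j(y)\qquad\text{for $1\leq i\leq k$.}
\end{equation}
Let $\mathbf{D}:V\to V^{\oplus(k+1)}$ be the map with components $D_1(Y),\ldots,D_{k+1}(Y)$.

\begin{lemma}\label{maximal}
For any values of the $\kappa_{ij}$, the maximal minors of $\mathbf{D}$ lie in $\cM'$.
\end{lemma}

\begin{proof}
Each maximal minor has the form $\det\big(\sum_iA_iD_i(Y)\big)$ for some constant square matrices $A_1,\ldots,A_{k+1}$. Consider the block Hessenberg matrix
$$H:=\begin{pmatrix}
A_1&A_2&\cdots&A_k&A_{k+1}\\
z_1-Y&\kappa_{12}&\cdots&\kappa_{1k}&\kappa_{1,k+1}\\
0&z_2-Y&\cdots&\kappa_{2k}&\kappa_{2,k+1}\\
\vdots&&\ddots&&\vdots\\
0&0&\cdots&z_k-Y&\kappa_{k,k+1}
\end{pmatrix}.$$
Multiply $H$ on the right by the matrix obtained from the identity by replacing its last block column with $\mathbf{D}$. That matrix has determinant $\prod_j\det(Y-z_j)$. By Equation \eqref{recursion}, the last block column of the product consists of $\sum_iA_iD_i(Y)$ followed by zeros. Taking determinants and cancelling the nonzero polynomial $\prod_j\det(Y-z_j)$, we find that
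$$\det H=\pm\det\Big(\sum_iA_iD_i(Y)\Big).$$
Now $H$ is the sum of a constant matrix and a matrix whose only nonzero blocks are the $z_j-Y$, which lie in distinct block rows and columns. Thus $\det H$ is a linear combination of minors of the second matrix, all of which lie in $\cM'$.
\end{proof}

\begin{proposition}\label{sums}
For every monomial $\tau$, the sum of the $u(C)$ over all configurations with $\wt(C)=\tau$ is the restriction to $\ft$ of an element of $(\cM')^L$.
\end{proposition}

\begin{proof}
In the linear case, let $F:=\det\big(\sum_i\beta_iD_i(Y)\big)$. In the symplectic case, let $\omega$ be the symplectic form, and let $F$ be the Pfaffian of the form
$$(v,v')\mapsto\sum_{i,j}\beta_{ij}\,\omega\big(D_i(Y)v,D_j(Y)v'\big).$$
Since $\beta$ is symmetric, this form is the pullback along $\mathbf{D}$ of a constant alternating form on $V^{\oplus(k+1)}$. In both cases, $F$ is a linear combination of maximal minors of $\mathbf{D}$, and it is invariant under conjugation of $Y$ by $SL(V)$ or $Sp(V)$, respectively. By Lemma \ref{maximal}, all of its coefficients as a polynomial in $\beta$ and $\kappa$ lie in $(\cM')^L$.

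The restriction of $F$ to $\ft$ is
$$\prod_{a\in R}\sum_i\beta_iD_i(y_a)\qquad\text{or}\qquad\prod_{a=1}^r\sum_{i,j}\beta_{ij}D_i(y_a)D_j(y_{-a}),$$
and either product expands to $\sum_C\wt(C)\,u(C)$.
\end{proof}

\subsection{Switching}
Suppose that two rows $S_a$ and $S_b$ of a configuration both contain $\ell\in[k]$. A {\bf switch} at $\ell$ exchanges the elements of $S_a$ greater than $\ell$ with the elements of $S_b$ greater than $\ell$. This is the exchange of tails familiar from the Lindstr\"om--Gessel--Viennot lemma. It preserves the starting point of each row and the weight of the configuration.

\begin{lemma}\label{connected}
If $\wt(C)=\wt(C')$, then $C'$ can be obtained from $C$ by applying an element of $W$ and then a sequence of switches.
\end{lemma}

\begin{proof}
The $\beta$ factors of the two weights agree. After applying an element of $W$, we may therefore assume that $i(S_a)=i(S'_a)$ for all $a$.

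Suppose inductively that $S_a\cap[j-1]=S'_a\cap[j-1]$ for all $a$. We will use switches to achieve the same with $j$ in place of $j-1$. If $S_a\cap[j-1]$ is empty, then $j\in S_a$ if and only if $i(S_a)=j$, so these rows already agree at $j$.

For $\ell<j$, let $R_\ell$ be the set of $a$ for which the largest element of $S_a\cap[j-1]$ is $\ell$. In each of the two configurations, the number of rows in $R_\ell$ that contain $j$ is the exponent of $\kappa_{\ell j}$ in the weight. So if some $a\in R_\ell$ has $j\in S_a\setminus S'_a$, then some $b\in R_\ell$ has $j\in S'_b\setminus S_b$, and conversely. Switching rows $a$ and $b$ of $C$ at $\ell$ removes both discrepancies and moves no element smaller than $j$. We repeat this until no discrepancy at $j$ is left.
\end{proof}

Let $d(C)\in\mathbb{N}^k$ be the vector whose $j^{\text{th}}$ entry is the number of rows that contain $j$. It is preserved by switches and by $W$. Let $\cP'_{<d}$ be the span of the $u(C)$ for which $d(C)$ is lexicographically smaller than $d$; this space is stable under $W$.

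\begin{lemma}\label{straighten}
If $C$ and $C'$ differ by a switch, then $u(C)-u(C')\in\cP'_{<d(C)}$.
\end{lemma}

\begin{proof}
A switch at $\ell$ may be performed by transferring one element at a time between the two rows, and each transfer preserves $d$. So we may assume that $\ell\in S_a\cap S_b$, and that $C'$ is obtained by moving a single element $j>\ell$ from $S_a\setminus S_b$ to $S_b$. Let $C^+$ be the configuration obtained from $C$ by adding $j$ to $S_b$. Then
\begin{align*}
u(C)-u(C')&=\big((y_b-z_j)-(y_a-z_j)\big)\,u(C^+)\\
&=(y_b-z_\ell)\,u(C^+)-(y_a-z_\ell)\,u(C^+).
\end{align*}
The last two terms are the polynomials attached to the configurations obtained from $C^+$ by deleting $\ell$ from row $b$ and from row $a$. For both of these, the vector $d$ is obtained from $d(C)$ by lowering entry $\ell$ and raising entry $j$. Since $\ell<j$, it is lexicographically smaller.
\end{proof}

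\begin{proof}[Proof of Theorems \ref{restriction} and \ref{presentation}]
We show by induction on $d(C)$ that $\bar u(C)\in(\cM')^L$. Let $N>0$ be the number of configurations with the same weight as $C$. Lemmas \ref{connected} and \ref{straighten}, followed by averaging over $W$, give
$$\sum_{\wt(C')=\wt(C)}u(C')\;=\sum_{\wt(C')=\wt(C)}\bar u(C')\;\equiv\;N\,\bar u(C)\pmod{(\cP'_{<d(C)})^W}.$$
The left-hand side lies in $(\cM')^L$ by Proposition \ref{sums}, and $(\cP'_{<d(C)})^W\subset(\cM')^L$ by the inductive hypothesis. This proves Theorem \ref{restriction}. Theorem \ref{presentation} then follows from Proposition \ref{reduction}.
\end{proof}

\section{Characters and dimensions}

\subsection{An equivariant resolution}
Let $E$ temporarily be any finite list of linear forms, and put
$$\cK_i(E):=\bigoplus_{C\subset E}{\textstyle\bigwedge^i}R_C,$$
with the summand indexed by $C$ placed in degree $|E\setminus C|+i$. Contraction with the coordinate $e\in C$ maps $\bigwedge^iR_C$ to $\bigwedge^{i-1}R_{C\setminus e}$. These maps anticommute, so their sum is a differential. Sending the generator of $\bigwedge^0R_C$ to $\chi_{E\setminus C}$ defines a surjection $H_0(\cK(E))\to\cP_+(E)$.

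\begin{lemma}\label{resolution}
The complex $\cK(E)$ is a graded resolution of $\cP_+(E)$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(1), it is enough to show that the homology is concentrated in $H_0$ and that its dimension is the number of independent sets. We induct on $|E|$, the empty case being clear.

If $\chi_e=0$, then $\cK(E)=\cK(E\setminus e)\otimes\cK(\{e\})$, and the homology of the second factor is a line in homological degree zero. If $\chi_e\neq0$, then the summands with $e\notin C$ form a subcomplex isomorphic to $\cK(E\setminus e)$. Forgetting the coordinate $e$ identifies the quotient with $\cK(E/e)$, where $E/e$ is the list of restrictions of the other forms to $\ker\chi_e$. The claim follows from the long exact sequence and the deletion-contraction recursion for independent sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilbert}]
By Lemma \ref{minors} and Theorem \ref{restriction}, $\cA_P$ is dual to $\cP_+(E)^W$. The group $W$ permutes the roots in $E$, and therefore acts on the resolution $\cK(E)$. The inner sum in the statement is the alternating sum of the graded traces of $w$ on the terms of this resolution.
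\end{proof}

\subsection{Lowest terms}
For a finite dimensional space $\cF$ of power series, let $\cF_\downarrow$ be the span of the lowest degree homogeneous parts of its elements, as in the work of de Boor and Ron \cite{dBR}. This is the associated graded space for the order of vanishing. If a reductive group acts linearly on the variables and preserves $\cF$, then $\cF_\downarrow\cong\cF$ as representations.

Given a graph $\Gamma$ on $[n]$, we use the same symbol for the list of forms $z_a-z_b$ indexed by its edges, regarded as functions on $\C^n/\C(1,\ldots,1)$. The next lemma is the equivariant form of a result in \cite{HR}.

\begin{lemma}\label{scores}
As a representation of $\operatorname{Aut}(\Gamma)$, the space $\cP_+(\Gamma)$ is isomorphic to the permutation representation on the outdegree vectors of orientations of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\cF$ be the span of the functions $\exp(\sum_e\pm\chi_e/2)$. The distinct exponents correspond equivariantly to outdegree vectors, so $\cF$ is the permutation representation in question. It contains
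$$\prod_{e\in T}2\sinh(\chi_e/2)\prod_{e\notin T}\cosh(\chi_e/2),$$
whose lowest term is $\chi_T$. Hence $\cP_+(\Gamma)\subset\cF_\downarrow$. The number of outdegree vectors is equal to the number of forests in $\Gamma$ \cite{St}, so the two spaces have the same dimension by Theorem \ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\cF$ be the space of matrix coefficients of the representation $\bigwedge\fn$ of $L$, pulled back to $\fl$ by the exponential map. The dimension of the space $\cF^L$ of conjugation invariants is the number of distinct irreducible constituents of $\bigwedge\fn$. Every minor of $\exp(\ad_\fn Z)-1$ is a linear combination of minors of $\exp(\ad_\fn Z)$, and therefore lies in $\cF$. A minor of size $d$ agrees with the corresponding minor of $\ad_\fn Z$ up to terms of degree greater than $d$. Thus $\cM\subset\cF_\downarrow$, and
$$\dim\cA_P=\dim\cM^L\leq\dim\cF^L.$$

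Now let $G=SL_n$. Then $E$ is the complete multipartite graph whose parts are the blocks of $P$, and the weights of $\bigwedge\fn$ are its outdegree vectors translated by a $W$-invariant vector. By Lemma \ref{scores}, $\dim\cP_+(E)^W$ is the number of weights of $\bigwedge\fn$ that are dominant for $\fl$. We therefore have
$$\dim\cM^L\leq\dim\cF^L\leq\dim\cP_+(E)^W.$$
If at most one block has size greater than one, both inequalities are equalities by Theorem \ref{restriction}. Otherwise, by Proposition \ref{reduction}, it is enough to exhibit a dominant weight of $\bigwedge\fn$ that is not the highest weight of a constituent.

Let $a,a+1$ and $b,b+1$ be the first two indices of two different blocks, with $a<b$. Let $\alpha$ be the diagonal matrix with ones in these four positions and zeros elsewhere. Write $\fn_+$ and $\fn_0$ for the subspaces of $\fn$ on which $\ad\alpha$ acts by $1$ and by $0$. The top eigenspace of $\alpha$ on $\bigwedge\fn$ is $\det(\fn_+)\otimes\bigwedge\fn_0$. We have
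$$\fn_0=\operatorname{Hom}(\C^2,\C^2)\oplus\fn',$$
where the first summand involves only our four indices and $\fn'$ involves none of them. Let $\lambda$ be the sum of the weight of $\det(\fn_+)$ and $z_a+z_{a+1}-z_b-z_{b+1}$. It is a weight of the top eigenspace.

The weight $\lambda$ is orthogonal to the simple roots of $\fl$ that vanish on $\alpha$. Any other simple root $\gamma$ of $\fl$ has $\gamma(\alpha)=1$. The reflection of $\lambda$ in $\gamma$ is again a weight of $\bigwedge\fn$, so the maximality of $\lambda(\alpha)$ forces $\langle\lambda,\gamma^\vee\rangle\geq0$. Thus $\lambda$ is dominant.

A highest weight vector of weight $\lambda$ would be invariant under the copy of $\fsl_2\times\fsl_2$ on our four indices, and would lie in
$$\det(\fn_+)\otimes{\textstyle\bigwedge^2}\operatorname{Hom}(\C^2,\C^2)\otimes{\textstyle\bigwedge}\fn'.$$
This Lie algebra acts trivially on the outer factors, while the middle factor is the sum of its two 3-dimensional irreducible representations. So no such vector exists.
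\end{proof}

\subsection{Flags}
\begin{proof}[Proof of Corollary \ref{flags}]
In type $A$, the elements of $\Theta$ are the sums of $s$ distinct coordinates for $0<s<n$, and $m(\alpha)=s(n-s)$. The Schur polynomials $s_\mu(y_1,\ldots,y_a)$, with $\mu$ in an $a\times(m-a)$ rectangle, form a basis of $\C[y]^{\fS_a\times\fS_{m-a}}$ over $\C[y]^{\fS_m}$. The relation with $s=n$ is $x_1+\cdots+x_k+c_1$, which cuts out $\ft$. Thus the first statement is a special case of Theorem \ref{presentation}.

The duality between $\cA(k,m)$ and $\cP_+(\Gamma_{k,m})^{\fS_m}$ is $\fS_k$-equivariant, and permutation representations are self-dual. The second statement therefore follows from Lemma \ref{scores}.

For the third, we apply Theorem \ref{known}(3). A flat of $\Gamma_{k,m}$ is a partition of the vertices in which every part that misses $[k]$ is a singleton. Its $\fS_m$-orbit is determined by the induced partition $\pi$ of $[k]$ together with the number $m_S$ of further vertices attached to each $S\in\pi$. The stabilizer of the flat fixes the product of the forms outside of it, and the central space of a disjoint union of graphs is the tensor product of their central spaces. Hence
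$$\dim\cA(k,m)=\sum_\pi\sum_{(m_S)}\prod_{S\in\pi}\dim\cP(\Gamma_{|S|,m_S})^{\fS_{m_S}}.$$

Fix $b\geq1$ and $j\geq0$, and put $\nu:=b+j$. By Lemma \ref{divide}, $\dim\cP(\Gamma_{b,j})^{\fS_j}$ is the multiplicity of the sign character of $\fS_j$ in $\cP(K_\nu)$. Postnikov and Shapiro \cite{PS} proved that the dual of $\cP(K_\nu)$ has a basis of monomials in the last $\nu-1$ variables, whose exponent vectors are the parking functions of length $\nu-1$. The group $\fS_j$ permutes this basis. The multiplicity of the sign character is therefore $1/j!$ times the number of parking functions whose last $j$ entries are distinct.

By Pollak's cyclic argument, each coset of the diagonal subgroup of $(\mathbb{Z}/\nu)^{\nu-1}$ contains exactly one parking function. The distinctness condition is constant on cosets, so the multiplicity is
$$\frac1\nu\cdot\nu^{b-1}\binom\nu j=\nu^{b-2}\binom\nu j.\qedhere$$
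\end{proof}

\subsection{An example}
The smallest flag manifold of type $A$ that is neither complete nor a Grassmannian parametrizes a line inside of a plane in $\C^4$. Here $k=m=2$. Write $h_d$ for the complete symmetric polynomial of degree $d$ in $y_1$ and $y_2$. Once the linear relation is imposed, complementary sets of coordinates contribute the same relations. So $\cA(2,2)$ is the quotient of $\C[x_1,x_2,c_1,c_2]$ by
$$x_1+x_2+c_1,\qquad x_1^4,\qquad x_2^4,\qquad h_3,\qquad h_4,\qquad c_1^5,$$
and the two polynomials
$$\frac{y_1^i(x_1+y_1)^5-y_2^i(x_1+y_2)^5}{y_1-y_2}\qquad\text{for $i=0,1$.}$$

To describe the dual space, put $p_j:=(y_1+y_2)/2-z_j$ and $\delta:=(y_1-y_2)^2/4$. Then $(\cP')^W$ is spanned by $\delta$ together with the nine products of an element of $\{1,p_1,p_1^2-\delta\}$ with an element of $\{1,p_2,p_2^2-\delta\}$. We have
$$\cM^L=(\cP')^W+(p_1-p_2)(\cP')^W,$$
and this space has Hilbert series
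$$1+2q+4q^2+5q^3+3q^4+q^5.$$
The total dimension is $16$. This agrees with Corollary \ref{flags}, in which the partition of $[2]$ with one part contributes $1+3+6$ and the partition with two parts contributes $6$. The cohomology ring has dimension $12$, so the exact polynomials in the Chern forms make up a 4-dimensional space.

\end{document}
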